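\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\hypersetup{colorlinks,citecolor=blue,urlcolor=blue}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}
\DeclareMathOperator{\iso}{Iso}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\hG}{\widehat{G}}
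\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\nul}{^{\mathrm{null}}}
\newcommand{\bdd}{^{\mathrm{bdd}}}

\title{eGH convergence and deformations of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an equivariant Gromov--Hausdorff limit $(X_i,G_i,p_i)\to(X,G,p)$ of non-collapsing manifolds with Ricci curvature bounded below. We prove that, on balls whose radii tend to infinity, the groups $G_i$ embed in Lie groups that converge smoothly to $G$, with compact nilmanifolds as quotients. This is a non-compact form of the Mazur--Rong--Wang embedding theorem. It implies the dimension inequality of N\'u\~nez-Zimbr\'on--Santos-Rodr\'iguez--Zamora and its refinement by Zamora. Modulo small subgroups, it holds for arbitrary proper metric spaces whenever $G$ is a Lie group.

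We also prove a converse, which characterizes the Lie algebras that occur, and show that the previously known nilpotency condition is not sufficient.
\end{abstract}

\maketitle

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

Arguments that use equivariant Gromov--Hausdorff convergence usually end by transferring information from a limit group back to the groups in the sequence. This paper gives a description of those groups in terms of the limit.

Throughout, $(X_i,p_i)$ and $(X,p)$ are pointed proper metric spaces, $G_i\leq\iso(X_i)$ and $G\leq\iso(X)$ are closed subgroups, and
\begin{equation}\label{eq:egh}
(X_i,G_i,p_i)\xrightarrow{eGH}(X,G,p),
\end{equation}
with approximating maps $\phi_i:G_i\to G$. The main case is that of complete Riemannian $n$-manifolds with
\begin{equation}\label{eq:nc}
\ric(X_i)\geq-(n-1),\qquad \vol(B_1(p_i))\geq v>0.
\end{equation}
Under \eqref{eq:nc}, the following is known.
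\begin{enumerate}
\item $G$ is a Lie group, by Colding--Naber \cite{CN}. We denote its Lie algebra by $\fg$. The sequence $G_i$ has no small subgroups, by Pan--Rong \cite[Theorem 0.8]{PR}.
\item\label{k:mrw} If the orbits $G_ip_i$ are uniformly bounded, then the $\phi_i$ may be replaced by injective continuous homomorphisms. This is due to Mazur--Rong--Wang \cite{MRW} and Harvey \cite{Ha}, building on Grove--Karcher--Ruh \cite{GKR}. See \cite{NSZ} for the passage from sectional to Ricci curvature.
\item\label{k:nsz} For arbitrary orbits, N\'u\~nez-Zimbr\'on, Santos-Rodr\'iguez and Zamora \cite[Theorem A]{NSZ} proved that $\dim G\geq\limsup_i\dim G_i$.
\item\label{k:z} Zamora \cite[Theorem A]{Z26} then found an ideal $\fh\trianglelefteq\fg$ with $\dim\fh=\limsup_i\dim G_i$ and $\fg/\fh$ nilpotent.
\item\label{k:disc} More is known for discrete $G_i$. The nilprogressions of Breuillard--Green--Tao \cite{BGT} describe them near the identity. Zamora \cite{Z20} showed that the associated Malcev completions converge, and Wang \cite{W} used them to build smoothly converging nilpotent models for collapsing. For non-discrete groups, Carolino \cite{Ca} gave a description up to commensurability.
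\end{enumerate}
Two questions remain.
\begin{itemize}
\item Is there an embedding theorem behind \eqref{k:nsz} and \eqref{k:z}, as there is in \eqref{k:mrw}?
\item Is the condition in \eqref{k:z} the only restriction?
\end{itemize}

Statement \eqref{k:mrw} fails for unbounded orbits for two reasons. The group $G_i$ need not embed in $G$ even locally, and it need not embed globally in any group close to $G$ (Examples \ref{ex:deform} and \ref{ex:global}). We show that the embedding theorem survives once both are taken into account.

\begin{Def}
Lie groups $\hG_i$ \emph{converge smoothly} to a Lie group $G$ if there are open sets $\Omega_i\subset G$, which eventually contain any given compact set, and smooth open embeddings $\Phi_i:\Omega_i\to\hG_i$ with $\Phi_i(e)=e$, such that the maps
\[ (x,y)\longmapsto \Phi_i^{-1}\big(\Phi_i(x)\Phi_i(y)\big) \]
are eventually defined on each compact subset of $G\times G$ and converge there to $(x,y)\mapsto xy$ with all derivatives.
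\end{Def}

In that case $d_e\Phi_i$ identifies $\Lie(\hG_i)$ with the vector space $\fg$, and the resulting brackets converge to the bracket of $\fg$. Put
\[ G_i(R):=\{g\in G_i \mid d(gp_i,p_i)<R\}. \]
A map $\iota$ from a subset of a group to a group is a \emph{partial homomorphism} if $\iota(gh)=\iota(g)\iota(h)$ whenever $g$, $h$ and $gh$ lie in its domain. A superscript $\circ$ denotes the identity component, and $d_G$ is a fixed compatible metric on $G$.

\begin{mainthm}\label{thm:A}
Assume \eqref{eq:egh} and \eqref{eq:nc}. Then there are radii $R_i\to\infty$, Lie groups $\hG_i$ converging smoothly to $G$ via maps $\Phi_i$, closed subgroups $\Gamma_i\leq\hG_i$, and, for large $i$, continuous injective partial homomorphisms
\[ \iota_i:G_i(R_i)\longrightarrow\Gamma_i \]
with the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{A:a} $\Phi_i^{-1}\iota_i$ is defined on $G_i(R_i)$, and $\sup_{G_i(R_i)}d_G(\Phi_i^{-1}\iota_i,\phi_i)\to0$.
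\item\label{A:b} There is a continuous homomorphism $q_i:\Gamma_i\to G_i$, which is a local isomorphism, with $q_i\iota_i(g)=g$. For each compact $K\subset G$, the image of $\iota_i$ eventually contains $\Gamma_i\cap\Phi_i(K)$.
\item\label{A:c} $\hG_i=\hG_i^\circ\Gamma_i$, and $\Gamma_i^\circ$ is normal in $\hG_i$. The group $\hG_i^\circ/\Gamma_i^\circ$ is nilpotent and contains $(\Gamma_i\cap\hG_i^\circ)/\Gamma_i^\circ$ as a cocompact lattice.
\end{enumerate}
In particular, $\hG_i/\Gamma_i$ is a compact nilmanifold, and
\[ \dim G=\dim G_i+\dim(\hG_i/\Gamma_i). \]
\end{mainthm}

The last formula gives \eqref{k:nsz}, and a limit of the ideals $\Lie(\Gamma_i)$ gives \eqref{k:z}. Neither result is used in the proof.

\subsection{Small subgroups}
Subgroups $H_i\leq G_i$ are \emph{small} if for every $r>0$ their displacement on $B_r(p_i)$ tends uniformly to $0$. If $G$ is a Lie group, there is a sequence of small subgroups $H_i$ that eventually contains any other one \cite[Theorem B]{NSZ}. Let $G_i'$ be the normalizer of $H_i$ in $G_i$. For large $i$ it is open, and $G_i'/H_i$ is a Lie group. The next theorem needs no curvature bound, no volume bound and no assumption on generators.

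\begin{mainthm}\label{thm:B}
Assume \eqref{eq:egh}, with $G$ a Lie group. Then the conclusions of Theorem \ref{thm:A} hold with the following changes. One has $G_i(R_i)\subset G_i'$, and $\iota_i(g)=\iota_i(h)$ exactly when $gH_i=hH_i$. The local isomorphism $q_i$ takes values in $G_i'/H_i$, with $q_i\iota_i(g)=gH_i$. Thus
\[ \dim G=\dim(G_i'/H_i)+\dim(\hG_i/\Gamma_i). \]
\end{mainthm}

\begin{Rem}
Theorem \ref{thm:A} therefore holds whenever $G$ is a Lie group and the $H_i$ are trivial. By the results collected in \cite[Section 1.1]{NSZ}, this includes the case where $X_i$ and $X$ are $\mathrm{RCD}(K,N)$ spaces of equal essential dimension.
\end{Rem}

\subsection{The converse}
A Lie algebra is \emph{rational} if its structure constants in some basis are rational. At the level of Lie algebras, Theorem \ref{thm:A} captures every restriction.

\begin{mainthm}\label{thm:C}
For a Lie algebra $\fg$ and a sequence of Lie algebras $\fa_i$, the following are equivalent.
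\begin{enumerate}
\item\label{C:1} Along a subsequence, there are triples satisfying \eqref{eq:egh} and \eqref{eq:nc}, for some $n$ and $v$, with $\Lie(G_i)\cong\fa_i$ and $\Lie(G)\cong\fg$.
\item\label{C:2} Along a subsequence, there are Lie brackets $\mu_i$ on $\fg$, converging to its bracket, such that $(\fg,\mu_i)$ has an ideal isomorphic to $\fa_i$ with nilpotent and rational quotient.
\end{enumerate}
\end{mainthm}

Rationality is not a closed condition, so one might expect it to leave no trace in the limit. It does leave one, and the second question has a negative answer.

\begin{mainthm}\label{thm:D}
There is a Lie algebra $\fg$, with an ideal $\fh$ such that $\fg/\fh$ is nilpotent, for which the following holds. If \eqref{eq:egh} and \eqref{eq:nc} hold and $\Lie(G)\cong\fg$, then $\dim G_i>\dim\fh$ for all large $i$.
\end{mainthm}

We do not know whether this can happen with $\fh=0$. By Theorem \ref{thm:C}, this is the purely algebraic question of whether some real nilpotent Lie algebra fails to be a limit of rational nilpotent ones.

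\subsection{Outline}
The main step is to fill the gaps of $G_i$ one dimension at a time. We start from the Lie algebra of $G_i$ and choose a suitable short element $u$ that has not yet been reached. Conjugation by $u$ extends to the Lie algebra built so far, and its logarithm defines a semidirect product in which $u$ lies on a one-parameter subgroup. The use of short elements follows Gromov \cite{Gr} and \cite[Section 9]{BGT}, and the iterated semidirect product is modeled on the Malcev completion. The difficulty is to keep the brackets bounded and the embedding bi-Lipschitz independently of $i$. Lemma \ref{lem:roots} and Proposition \ref{pro:step} achieve this. The only deep inputs are the Gleason lemmas and the Gleason--Yamabe theorem.

Section \ref{sec:app} lists applications and Section \ref{sec:ex} gives examples. Sections \ref{sec:pre} and \ref{sec:norm} set up the tools. Sections \ref{sec:hull} and \ref{sec:step} carry out the induction, and Section \ref{sec:global} deduces Theorems \ref{thm:A} and \ref{thm:B}. Theorems \ref{thm:C} and \ref{thm:D} are proved in Section \ref{sec:converse}, and the applications in Section \ref{sec:app-proofs}.

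\section{Applications}\label{sec:app}

The first application settles the equality case of the dimension inequality. For perfect $\fg$, it was shown in \cite[Section 1.2]{Z26} that eventually $\dim G_i=\dim G$ and $G_i^\circ$ is topologically perfect.

\begin{Cor}\label{cor:equal}
Assume \eqref{eq:egh} and \eqref{eq:nc}. If $\dim G_i=\dim G$ for large $i$, then the groups $G_i$ converge smoothly to $G$. This is always the case when $\fg$ is perfect, and then $\Lie(G_i)$ is perfect for large $i$.
\end{Cor}

When $\fg$ cannot be deformed, we obtain embeddings into $G$ itself.

\begin{Cor}\label{cor:rigid}
Assume \eqref{eq:egh}, \eqref{eq:nc} and $H^2(\fg,\fg)=0$. Then $\Lie(G_i)$ is isomorphic to an ideal of $\fg$ for large $i$. For some identity neighborhood $U\subset G$, there are continuous injective partial homomorphisms $\iota_i^{-1}(\Phi_i(U))\to G$ uniformly asymptotic to $\phi_i$. If $G$ is connected and semisimple with finite center, then $G_i^\circ\cong G$ for large $i$.
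\end{Cor}

The lattices in Theorem \ref{thm:A} force a crystallographic restriction on the limit.

\begin{Cor}\label{cor:arith}
In Theorem \ref{thm:B}, after passing to a subsequence, the subspaces $\Lie(\Gamma_i)$ converge to an $\Ad(G)$-invariant ideal $\fh\trianglelefteq\fg$. The quotient $\fg/\fh$ is a limit of rational nilpotent Lie algebras. For every $g\in G$, the characteristic polynomial of $\Ad(g)$ on $\fg/\fh$ has integer coefficients.
\end{Cor}

Finally, we record the sharp form of the dimension inequality under collapsing. It can also be deduced by combining the arguments of \cite{NSZ} with \cite{Ki}.

\begin{Cor}\label{cor:collapse}
Assume \eqref{eq:egh}, where the $X_i$ are complete $n$-manifolds with $\ric\geq-(n-1)$ and $X$ has essential dimension $m$. Then
\[ \limsup_{i\to\infty}\dim G_i\leq\dim G+\frac{(n-m)(n-m+1)}2. \]
Equality holds for the full isometry groups of $\R^m\times\mathbb S^{n-m}(1/i)$, $m<n$.
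\end{Cor}

\section{Examples}\label{sec:ex}

The first example, a case of one discussed in \cite{NSZ}, shows that $\hG_i$ cannot be replaced by $G$.

\begin{Exa}\label{ex:deform}
Let $G_i=\mathrm{SU}(2)$ act by left translations on the round $3$-sphere of radius $i$. The limit is $\R^3$ acting on itself. No identity neighborhood of $G_i$ is commutative, so none admits an injective partial homomorphism to $G$.
\end{Exa}

The second shows that $G_i(R_i)$ cannot be replaced by $G_i$, even for connected $G$. Compare \cite[Section 1.1]{Z20}.

\begin{Exa}\label{ex:global}
Let $G$ be the real Heisenberg group with a left-invariant metric satisfying \eqref{eq:nc}. The matrices with entries $(a/i,b/i,c/i^2)$, $a,b,c\in\Z$, form a lattice $\Gamma_i$. Those with $a,b,c\in i^3\Z$ form a normal subgroup $K_i$ of $\Gamma_i$. The action of $G_i:=\Gamma_i/K_i$ on $X_i:=K_i\backslash G$ converges to the action of $G$ on itself.

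The group $G_i$ is generated by two elements close to the identity. An injective homomorphism extending $\iota_i$ would therefore place it in a connected $3$-dimensional Lie group, and hence in a torus, $\mathrm{SU}(2)$ or $\mathrm{SO}(3)$. Finite subgroups of these have abelian subgroups of index at most $60$. But $G_i$ is the Heisenberg group over $\Z/i^3$, whose abelian subgroups have index at least $i^3$.
\end{Exa}

The third shows that the components of $G$ also restrict the dimension.

\begin{Exa}
Assume \eqref{eq:nc} and let $G=\R^2\rtimes\Z/5$, with $\Z/5$ acting by rotations. The $\Ad(G)$-invariant ideals are $0$ and $\fg$. Since $2\cos(2\pi/5)\notin\Z$, Corollary \ref{cor:arith} excludes $0$. Thus $\dim G_i=2$ for large $i$, although $\fg$ is abelian.
\end{Exa}

\section{Preliminaries}\label{sec:pre}

\subsection{Ultrafilters}
Through Section \ref{sec:global} we fix a non-principal ultrafilter $\omega$ on $\mathbb N$. Apart from the limit objects, and quantities called \emph{fixed} or \emph{constant}, everything depends on $i$, and we usually drop this index. Assertions are understood for $\omega$-almost every $i$, and $\lim$ is the limit along $\omega$. We write $a=O(b)$ if $a\leq Cb$ for some constant $C$, and $a=o(b)$ if this holds for every constant $C>0$. We write $a\asymp b$ if $a=O(b)$ and $b=O(a)$.

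We often use the following \emph{uniformity principle}. Suppose that an assertion, or an estimate $a(x)=O(b(x))$, holds for every sequence $x$ of size $|x|=o(1)$. Then there are constants $c,C>0$ such that, for almost every $i$, the assertion, or the estimate $a(x)\leq Cb(x)$, holds for all $x$ with $|x|\leq c$. Otherwise, choose for each $i$ a counterexample to $(c,C)=(1/m,m)$ with $m\leq i$ maximal. These counterexamples form a sequence that contradicts the assumption. Similarly, what holds for every sequence $x_i\in S_i$ holds uniformly on $S_i$ for almost every $i$.

\subsection{Gromov--Hausdorff convergence and the escape norm}
A sequence $s\in G_i$ is \emph{bounded} if $d(sp_i,p_i)=O(1)$. In that case $\st(s):=\lim\phi_i(s)$ exists. The map $\st$ is a homomorphism from the group of bounded sequences onto $G$, and $d(\st(s)p,p)=\lim d(sp_i,p_i)$. Subgroups are small precisely when every sequence of their elements is bounded and its images under $\phi_i$ tend to $e$. See \cite[Section 4.3 and Theorem C]{NSZ}.

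For a symmetric set $B_i\subset G_i$ containing $e$, the \emph{escape norm} is
\[ \|g\|:=\inf\Big\{\frac1{m+1}\ \Big|\ g^j\in B_i\text{ for }0\leq j\leq m\Big\}. \]
The following Gleason lemmas are \cite[Theorem 8.1]{BGT}, extended to locally compact groups in \cite[Theorem 7.7]{Ca}. We use the form given in \cite[Theorems C and 7.1]{NSZ}.

\begin{Thm}\label{thm:gleason}
Assume \eqref{eq:egh} with $G$ a Lie group, and let $B\subset G$ be the exponential of a sufficiently small open ball. There are constants $R_0,C_0\geq1$ and open symmetric identity neighborhoods $B_i\subset G_i(R_0)$ such that:
\begin{itemize}
\item For bounded $g$, $\st(g)\in B$ implies $g\in B_i$, and $g\in B_i$ implies $\st(g)\in\overline B$.
\item $\|g_1\cdots g_m\|\leq C_0\sum_j\|g_j\|$ for all $m$ and all $g_1,\dots,g_m\in G_i$.
\item $\|[g,h]\|\leq C_0\|g\|\|h\|$ for all $g,h\in B_i$.
\end{itemize}
\end{Thm}

We take $B$ so small that $\overline B$ contains no non-trivial subgroup.

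\subsection{Lie groups with bounded brackets}\label{sec:tame}
A sequence $L$ of simply connected Lie groups of constant dimension is \emph{tame} if the Lie algebras $\fl$ carry Euclidean norms with $|[v,w]|=O(|v||w|)$. The Baker--Campbell--Hausdorff series $v*w$ then converges on a fixed ball, with uniform bounds on all derivatives, and $|(-v)*w|\asymp|v-w|$ there.

The exponential map is injective on a fixed ball. Indeed, suppose $\exp v=\exp w$ with $v,w$ small, and put $z=(-v)*w$. Then $e^{\ad z}=\Id$, so $z$ is central. The connected center of a simply connected group is a vector group, so $z=0$.

On this ball we put $|\exp v|:=|v|$. We call $v$ and $\exp v$ \emph{null} if $|v|=o(1)$. The null sequences in a subgroup $\Lambda\leq L$ form a group $\Lambda\nul$.

We also use Malcev's theorem \cite[Theorem 2.12]{Ra}: a simply connected nilpotent Lie group has a lattice if and only if its Lie algebra is rational, and the logarithms of a lattice span over $\Z$ a lattice of the Lie algebra.

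\section{A norm on the approximating groups}\label{sec:norm}

From now until the end of Section \ref{sec:global}, assume \eqref{eq:egh} with $G$ a Lie group. For $g\in G_i$, put
\[ |g|:=\inf\Big\{\sum_j\|g_j\|\ \Big|\ g=g_1\cdots g_m\Big\}. \]
This function is symmetric and subadditive, and $\|g\|/C_0\leq|g|\leq\|g\|$. It is continuous, because each set $\{\|g\|\leq1/m\}$ is an identity neighborhood. Call $g$ \emph{null} if $|g|=o(1)$.

\begin{Lem}\label{lem:norm}
There are constants $c,C>0$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{n:cpt} The set $\{|g|\leq c\}$ is a compact subset of $B_i$.
\item\label{n:esc} If $n|g|\leq c$, then $|g^n|\geq cn|g|$.
\item\label{n:com} If $|g|,|h|\leq c$, then $|[g,h]|\leq C|g||h|$.
\item\label{n:col} If $n(|g|+|h|)\leq c$, then $|(gh)^{-n}g^nh^n|\leq Cn^2|g||h|$.
\item\label{n:st} A sequence $g$ is null if and only if it is bounded and $\st(g)=e$. For each constant $t>0$, there is an identity neighborhood $U_t\subset G$ such that $|g|<t$ whenever $g$ is bounded and $\st(g)\in U_t$.
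\item\label{n:conj} If $s$ is bounded and $g$ is null, then $|sgs^{-1}|=O(|g|)$.
\item\label{n:pack} For each constant $t>0$, the subsets of $\{|g|\leq c\}$ that are $t$-separated for $|g^{-1}h|$ have cardinality bounded by a constant.
\end{enumerate}
\end{Lem}

\begin{proof}
If $|g|<1/C_0$, then $\|g\|<1$ and so $g\in B_i$. This gives \ref{n:cpt} and \ref{n:com}.

For \ref{n:esc}, assume $|g|>0$ and let $m=1/\|g\|$, so that $g^m\notin B_i$. Dividing $m$ by $n$ with remainder gives
\[ 1=\|g^m\|\leq C_0\Big(\frac mn|g^n|+n|g|\Big). \]
If $n|g|\leq1/(2C_0)$, it follows that $|g^n|\geq n/(2C_0m)\geq n|g|/(2C_0)$.

For \ref{n:col}, pass from $(gh)^n$ to $g^nh^n$ by at most $n^2$ exchanges of adjacent letters. Each exchange multiplies on the right by a commutator of $g^{\pm1}$ and $h^{\pm1}$, conjugated by an element of norm at most $c$. By \ref{n:com}, this factor has norm $O(|g||h|)$.

If $g$ is null, each fixed power of $g$ lies in $B_i$. So $\st(g)$ generates a subgroup contained in $\overline B$, and $\st(g)=e$. The rest of \ref{n:st} follows by taking $U_t=\{x\mid x^j\in B\text{ for }0\leq j\leq1/t\}$. Item \ref{n:pack} follows from this and the compactness of $\overline B$.

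For \ref{n:conj}, item \ref{n:st} and uniformity give a constant $c'>0$ such that $shs^{-1}\in B_i$ whenever $|h|\leq c'$. Applying this to the powers of $g$ gives $\|sgs^{-1}\|\leq|g|/c'$.
\end{proof}

As in \cite[Section 7]{NSZ}, the set $\{|g|=0\}$ is a compact subgroup. It is small by \ref{n:st}. Any small subgroup eventually lies in $B_i$, and hence in this one. So it is $H_i$. By \ref{n:conj}, its normalizer $G_i'$ contains $G_i(R)$ for each fixed $R$. Put
\[ \GG:=G_i'/H_i. \]
The function $|\cdot|$ descends to $\GG$, where it vanishes only at $e$ and its balls form a basis of identity neighborhoods. The ball of radius $c$ contains no non-trivial subgroup, so $\GG$ is a Lie group by the Gleason--Yamabe theorem \cite{Ya}. We write $\GG\bdd$ and $\GG\nul$ for the groups of bounded and of null sequences. Then $\st:\GG\bdd\to G$ is onto, with kernel $\GG\nul$.

The next lemma parallels the constructions of norms in \cite[Chapter 8]{Ca} and \cite[Section 8]{NSZ}.

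\begin{Lem}\label{lem:base}
The universal cover of $\GG^\circ$ is tame, for a norm on $\Lie(\GG)$ with $|\exp v|\asymp|v|$ in $\GG$ for all null $v$.
\end{Lem}

\begin{proof}
By subadditivity,
\[ |v|':=\sup_{t>0}\frac{|\exp tv|}t=\lim_{t\to0^+}\frac{|\exp tv|}t. \]
This is finite. To see it, choose $t_0$ with $|\exp tv|<\min(c,c^2/2)$ for $0<t\leq t_0$. For such $t$, if $\exp tv\neq e$, apply \ref{n:esc} with $n=\lfloor c/|\exp tv|\rfloor$. This gives $nt>t_0$, so $|\exp tv|\leq ct/t_0$.

Applying \ref{n:esc} to $\exp(v/n)$ and letting $n\to\infty$ gives
\[ c|v|'\leq|\exp v|\leq|v|'\qquad\text{when }|v|'\leq c. \]
The formulas
\begin{align*}
\exp(v+w)&=\lim_{n\to\infty}\big(\exp(v/n)\exp(w/n)\big)^n,\\
\exp[v,w]&=\lim_{n\to\infty}[\exp(v/n),\exp(w/n)]^{n^2}
\end{align*}
show that $|\cdot|'$ is a norm and that $|[v,w]|'\leq C|v|'|w|'$.

By Riesz's lemma, there are $\dim\GG$ vectors of norm $t$ at mutual distances at least $t$. For a small constant $t$, independent of the dimension, the Baker--Campbell--Hausdorff formula shows that their exponentials are $ct/2$-separated. So $\dim\GG$ is bounded by \ref{n:pack}. John's theorem now lets us replace $|\cdot|'$ by a comparable Euclidean norm.
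\end{proof}

\section{Partial hulls}\label{sec:hull}

\begin{Def}\label{def:hull}
Let $L$ be tame, $\Lambda\leq L$ a closed subgroup, and $\pi:\Lambda\to\GG$ a continuous homomorphism. Suppose that we are given an orthogonal decomposition
\[ \fl=\fl_0\oplus\R u_1\oplus\dots\oplus\R u_r, \]
where the $u_j$ are non-zero and null. Put $\fl_j:=\fl_0\oplus\R u_1\oplus\dots\oplus\R u_j$ and $\varepsilon:=\max_j|u_j|$, with $\varepsilon=0$ if $r=0$. We call $(L,\Lambda,\pi)$ a \emph{partial hull} if the following hold.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $\fl_0$ is an ideal, and $[\fl,\fl_j]\subset\fl_{j-1}$ for $j\geq1$. The corresponding connected subgroups $L_j$, and $\Lambda_j:=\Lambda\cap L_j$, satisfy
\[ L_j=L_{j-1}\rtimes\exp(\R u_j),\quad \Lambda_j=\Lambda_{j-1}\rtimes\exp(\Z u_j),\quad\Lambda_0=L_0. \]
\item\label{H2} $\fl_0=\Lie(\GG)$, and $\pi(\exp v)=\exp v$ for $v\in\fl_0$.
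\item\label{H3} $|\pi(x)|\asymp|x|$ for all $x\in\Lambda\nul$.
\item\label{H4} Put $N_j:=\pi(\Lambda_j\nul)$ and $N:=N_r$. Then $N$ is normal in $\GG\nul$, and $[\GG\nul,\pi(\exp u_j)]\subset N_{j-1}$ for $j\geq1$.
\item\label{H5} $N$ contains every $g$ with $|g|=o(\varepsilon)$. It also contains every $g$ with $|g|=O(\varepsilon)$ such that $g^m\in N$ for some fixed $m\geq1$.
\end{enumerate}
It is a \emph{hull} if $N=\GG\nul$.
\end{Def}

By Lemma \ref{lem:base}, the universal covering $L=\Lambda\to\GG^\circ$ is a partial hull with $r=0$. Here $N$ is normal because $\Ad(g)$ is bounded for null $g$, by Lemma \ref{lem:norm}\ref{n:conj}.

Fix a partial hull for the rest of this section.

\begin{Lem}\label{lem:dense}
Every $x\in L\nul$ can be written as
\[ x=\exp(v)\exp(t_1u_1)\cdots\exp(t_ru_r),\qquad v\in\fl_0, \]
with $|x|\asymp|v|+\sum_j|t_ju_j|$, and $x\in\Lambda$ exactly when all $t_j\in\Z$. There is a constant $C$ such that, for each $w$ in a fixed ball of $\fl$, some $y\in\Lambda$ satisfies $|\log y-w|\leq C\varepsilon$ and $|y|\leq C|w|$.
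\end{Lem}

\begin{proof}
The map $v+\sum t_ju_j\mapsto v*t_1u_1*\dots*t_ru_r$ has differential $\Id$ at $0$ and uniformly bounded second derivatives. So it is uniformly bi-Lipschitz between neighborhoods of $0$ containing fixed balls. The criterion for membership in $\Lambda$ follows from \ref{H1}. To find $y$, round each $t_j$ toward zero.
\end{proof}

\begin{Lem}\label{lem:extend}
Let $s\in\GG\bdd$ satisfy $sNs^{-1}=N$. There is a unique automorphism $a_s$ of $L$ whose differential $A_s$ is bounded and which satisfies
\begin{equation}\label{eq:equiv}
a_s(\Lambda)=\Lambda,\qquad \pi(a_sx)=s\pi(x)s^{-1}\quad\text{for all }x\in\Lambda.
\end{equation}
If $s$ is null, then $A_s=\Id+O(|s|)$.
\end{Lem}

\begin{proof}
By \ref{H3}, $\pi$ identifies $\Lambda\nul$ with $N$. So conjugation by $s$ induces an automorphism $\theta$ of $\Lambda\nul$, and $|\theta x|=O(|x|)$ by Lemma \ref{lem:norm}\ref{n:conj}. Define a linear map $A$ by
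\[ A|_{\fl_0}=\Ad(s),\qquad Au_j=\log\theta(\exp u_j). \]
It is bounded, because the decomposition of $\fl$ is orthogonal. We prove by induction on $j$ that $A:\fl_j\to\fl$ is a Lie algebra homomorphism and that $\theta(\exp v)=\exp(Av)$ whenever $\exp v\in\Lambda_j\nul$. For $j=0$ this is \ref{H2}.

Assume it for $j-1$. Let $\exp v\in\Lambda_{j-1}\nul$, and apply $\theta$ to $\exp(u_j)\exp(v)\exp(-u_j)$. Since $\exp$ is injective on null vectors, we get
\[ A\,e^{\ad u_j}v=e^{\ad Au_j}Av. \]
Such vectors $v$ include a basis of $\fl_{j-1}$, so the identity holds on $\fl_{j-1}$. Both exponentials are $\Id+o(1)$. Hence $A$ also intertwines their logarithms, that is, $A[u_j,v]=[Au_j,Av]$. Thus $A$ is a homomorphism on $\fl_j$.

If $n$ is a sequence of integers with $nu_j$ null, then $\theta(\exp nu_j)=\exp(nAu_j)$. Indeed, both lie in $\Lambda\nul$ and have the same image under $\pi$. By Lemma \ref{lem:dense}, this completes the induction.

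Let $a$ be the endomorphism of $L$ with differential $A$. The relations $ax\in\Lambda$ and $\pi(ax)=s\pi(x)s^{-1}$ hold on $L_0$ and for $x=\exp u_j$, so they hold on $\Lambda$. Any endomorphism with bounded differential that satisfies these relations agrees with $\theta$ on $\Lambda\nul$, so it equals $a$. In particular, the same construction for $s^{-1}$ gives an inverse of $a$.

Finally, if $s$ is null and $\exp v\in\Lambda\nul$, then
\[ |Av-v|\asymp|\pi(\exp v)^{-1}s\,\pi(\exp v)s^{-1}|=O(|s||v|). \]
Apply this to an orthogonal basis made of the $u_j$ and null vectors of $\fl_0$.
\end{proof}

\begin{Lem}\label{lem:limit}
Identify $\fl$ with a fixed Euclidean space by an orthonormal basis, and let $\fl_\omega$ be that space with the limit bracket. There is an injective homomorphism $T:\fl_\omega\to\fg$ such that
\[ \st\pi(x)=\exp\big(T\lim\log x\big) \]
for all $x\in\Lambda$ in a fixed ball. For a hull, $T$ is an isomorphism.
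\end{Lem}

\begin{proof}
For small $v\in\fl_\omega$, Lemma \ref{lem:dense} provides $x\in\Lambda$ with $\lim\log x=v$. Put $f(v):=\st\pi(x)\in\overline B$. By \ref{H3}, which holds uniformly on a fixed ball, $f$ is well defined and $f(v)=e$ only for $v=0$. Also $f(v*w)=f(v)f(w)$.

As $v\to0$, more and more powers of $f(v)$ lie in $\overline B$, so $f(v)\to e$. Thus $f$ is a continuous, locally injective, local homomorphism. It therefore equals $\exp\circ T$ for an injective homomorphism $T$.

For a hull, uniformity shows that every $g$ in a fixed ball of $\GG$ is $\pi(x)$ for some $x$ in the ball used above. By Lemma \ref{lem:norm}\ref{n:st}, the image of $f$ is then a neighborhood of $e$, so $T$ is onto.
\end{proof}

Fix a small closed ball in $L$ on which \ref{H3} holds uniformly, and let $\Sigma\subset\GG$ be the image under $\pi$ of its intersection with $\Lambda$. Then $\Sigma$ is a compact identity neighborhood, and $N$ consists of the null sequences in $\Sigma$. For null $g$, put
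\[ D(g):=\min_{h\in\Sigma}|hg|. \]
A minimizer satisfies $|h|\leq2|g|$, so it belongs to $N$. Since $N$ is normal, $D$ is a symmetric subadditive function on $\GG\nul/N$, vanishing only at the identity.

The following estimate says that if a power of $g$ is near $N$, then so is $g$.

\begin{Lem}\label{lem:roots}
There is a constant $C$, depending only on the partial hull, such that for all sequences $g\in\GG$ and $n\geq1$ with $n|g|=o(1)$,
\[ D(g)\leq C\Big(\frac{D(g^n)}n+\varepsilon+n|g|^2\Big). \]
\end{Lem}

\begin{proof}
Below, the value of $C$ changes, but it never depends on $g$ or $n$. Choose $x\in\Lambda\nul$ with $|\pi(x)g^n|=D(g^n)$. Then $|x|\leq Cn|g|$. Lemma \ref{lem:dense} gives $y\in\Lambda$ with
\[ \Big|\log y-\frac{\log x}n\Big|\leq C\varepsilon,\qquad|y|\leq C|g|. \]
Thus $y^n$ is null and $|y^nx^{-1}|\leq Cn\varepsilon$. By Lemma \ref{lem:norm}\ref{n:col},
\[ |(\pi(y)g)^n|\leq|\pi(y^nx^{-1})|+|\pi(x)g^n|+Cn^2|g|^2\leq D(g^n)+Cn\varepsilon+Cn^2|g|^2. \]
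By Lemma \ref{lem:norm}\ref{n:esc}, the left side is at least $cn|\pi(y)g|\geq cnD(g)$.
\end{proof}

\section{Adding a dimension}\label{sec:step}

\begin{Pro}\label{pro:step}
If a partial hull $(L,\Lambda,\pi)$ is not a hull, then there is a partial hull of dimension $\dim L+1$.
\end{Pro}

\begin{proof}
Put $\delta:=\inf\{|g|\mid g\notin\Sigma\}$. This is positive because $\Sigma$ is an identity neighborhood, and it is $o(1)$ because $N\neq\GG\nul$. Every null $g\notin N$ has $D(g)\geq\delta$, and some $g\notin N$ has $|g|\leq2\delta$. By \ref{H5}, $\varepsilon=O(\delta)$. Define
\[ V:=\{g\mid|g|=O(\delta)\},\qquad Q:=V/(V\cap N),\qquad\nu(g):=\lim D(g)/\delta. \]
Commutators of $\GG\nul$ with $V$ have norm $o(\delta)$, so
\begin{equation}\label{eq:central}
[\GG\nul,V]\subset N.
\end{equation}
Thus $Q$ is a non-trivial abelian group, and $\nu$ is a subadditive function on it.

\smallskip
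\emph{Step 1: $\nu$-bounded subsets of $Q$ are finite.} Take distinct classes with $\nu\leq M$, where $M\geq1$, and representatives $g_a$ with $|g_a|\leq2M\delta$. Then $|g_a^{-1}g_b|\geq\delta$ for $a\neq b$. Let $n=\lceil t/\delta\rceil$, where $t>0$ is a constant small in terms of $M$. Lemma \ref{lem:norm}\ref{n:esc} and \ref{n:col} give $|g_a^n|\leq c$ and
\[ |g_a^{-n}g_b^n|\geq cn\delta-4CM^2(n\delta)^2\geq ct/2. \]
Lemma \ref{lem:norm}\ref{n:pack} then bounds the number of classes.

\smallskip
\emph{Step 2: $Q$ is torsion-free.} If $\delta=O(\varepsilon)$, this is \ref{H5}. Otherwise $\varepsilon=o(\delta)$. If $g\in V$ and $g^m\in N$ for a fixed $m\geq1$, then Lemma \ref{lem:roots} gives $D(g)=o(\delta)$, so $g\in N$.

\smallskip
\emph{Step 3: there is $u\in V\setminus N$ with $Q/\langle u\rangle$ torsion-free.} Take a non-trivial $w\in Q$, and let $P$ consist of the elements of $Q$ with a positive power in $\langle w\rangle$. Each class of $P/\langle w\rangle$ has a representative $g$ with $g^m=w^j$ and $0\leq j<m$. Lemma \ref{lem:roots} gives
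\[ \nu(g)\leq C\big(\nu(w)+\lim\varepsilon/\delta\big). \]
So $P/\langle w\rangle$ is finite by Step 1. By Step 2, $P$ is infinite cyclic. Let $u$ represent a generator.

\smallskip
\emph{Step 4: for $x\in\Lambda\nul$ and integers $n$ with $|n|\delta=o(1)$,}
\begin{equation}\label{eq:transverse}
|\pi(x)u^n|\asymp|x|+|n|\delta.
\end{equation}
By Steps 1 and 2, we can fix $m\geq1$ with $\nu(u^m)>C\lim\varepsilon/\delta+2$, where $C$ is the constant of Lemma \ref{lem:roots}. For $n\geq1$, apply that lemma to $g=u^m$. Since $n|u^m|^2=o(\delta)$, we get
\[ \delta\leq C\,D(u^{mn})/n\leq Cm\,D(u^n)/n. \]
By the symmetry of $D$, it follows that $|\pi(x)u^n|\geq|n|\delta/(Cm)$ for both signs of $n$. Also $|\pi(x)|\leq|\pi(x)u^n|+|n||u|$. Together with \ref{H3}, these give the lower bound in \eqref{eq:transverse}. The upper bound is the triangle inequality.

\smallskip
\emph{Step 5: the new partial hull.} By Lemma \ref{lem:extend}, $A_u=\Id+O(\delta)$. Its logarithm is a derivation of $\fl$ of norm $O(\delta)$. Define
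\[ \fl':=\fl\oplus\R u_{r+1},\qquad[u_{r+1},v]:=(\log A_u)v,\qquad|u_{r+1}|:=\delta, \]
with $u_{r+1}$ orthogonal to $\fl$. The simply connected group $L'=L\rtimes\exp(\R u_{r+1})$ is tame, and $\exp u_{r+1}$ acts on $L$ by $a_u$. By \eqref{eq:equiv}, we may define a closed subgroup and a continuous homomorphism by
\[ \Lambda':=\Lambda\rtimes\exp(\Z u_{r+1}),\qquad\pi'(x\exp nu_{r+1}):=\pi(x)u^n. \]
Put $N':=\pi'\big((\Lambda')\nul\big)$. We check the axioms.

The map $A_u$ preserves $\fl_0$. By \ref{H4}, $\exp(A_uu_j)\in\Lambda_{j-1}\nul\exp(u_j)$, so $A_uu_j-u_j\in\fl_{j-1}$. Hence $\log A_u$ preserves $\fl_0$ and maps $\fl_j$ into $\fl_{j-1}$ for $j\geq1$. This proves \ref{H1}. Axiom \ref{H2} is unchanged, and \ref{H3} follows from \eqref{eq:transverse} and the coordinates of Lemma \ref{lem:dense}.

The new commutator condition in \ref{H4} is \eqref{eq:central}. For null $g$, it gives $gug^{-1}=\pi'(z)$ with $|z|=O(\delta)$. Then $gu^ng^{-1}=\pi'(z^n)\in N'$ whenever $|n|\delta=o(1)$. So $N'$ is normal.

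The new value of $\varepsilon$ is comparable to $\delta$, and elements of norm $o(\delta)$ already lie in $N$. Suppose that $g\in V$ and $g^m=\pi(x)u^n\in N'$, with $m$ fixed. By \eqref{eq:transverse}, $n$ is bounded, hence constant along $\omega$. Step 3 shows that the class of $g$ in $Q$ lies in $\langle u\rangle$, so $g\in N'$. This proves \ref{H5}.
\end{proof}

By Lemma \ref{lem:limit}, a partial hull has dimension at most $\dim G$. So the process stops, and we obtain the following.

\begin{Thm}\label{thm:hull}
There is a hull $(L,\Lambda,\pi)$, and $\dim L=\dim G$.
\end{Thm}

\section{From hulls to deformations}\label{sec:global}

Fix a hull. Since $\GG\nul$ is normal in $\GG\bdd$, Lemma \ref{lem:extend} applies to every bounded $s$.

\subsection{The groups}
Define
\[ \Gamma:=\{(s,a)\in\GG\times\Aut(L)\mid a(\Lambda)=\Lambda,\ \pi(ax)=s\pi(x)s^{-1}\text{ for all }x\in\Lambda\}. \]
This is a closed subgroup, hence a Lie group. Let $q:\Gamma\to\GG$ be the projection. Define $\tilde\pi:\Lambda\to\Gamma$ by $\tilde\pi(x)=(\pi(x),c_x)$, where $c_x$ is conjugation by $x$.

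Since $\ker\pi$ is discrete, the identity component of $\ker q$ fixes $\Lambda$ pointwise. It therefore fixes $\fl_0$ and each $u_j$, and is trivial. As $q\tilde\pi=\pi$ is a local isomorphism, so are $q$ and $\tilde\pi$.

The group $\Gamma$ acts on $L$ through its second factor, and $\gamma\tilde\pi(x)\gamma^{-1}=\tilde\pi(\gamma x)$. It follows that
\[ \Delta:=\{(x^{-1},\tilde\pi(x))\mid x\in\Lambda\} \]
is a closed subgroup of $L\rtimes\Gamma$ that commutes with $L$ and is normalized by $\Gamma$. Put
\[ \hG:=(L\rtimes\Gamma)/\Delta, \]
and let $\jmath:L\to\hG$ be the natural map. The group $\Gamma$ embeds in $\hG$ as the closed subgroup $(\Lambda\rtimes\Gamma)/\Delta$. Moreover,
\[ \jmath^{-1}(\Gamma)=\Lambda,\qquad\jmath|_\Lambda=\tilde\pi,\qquad\hG=\jmath(L)\Gamma. \]
Since $\dim\hG=\dim L$ and $\ker\jmath\subset\ker\pi$, the map $\jmath$ is a covering of $\hG^\circ$.

The group $\Gamma^\circ=\jmath(L_0)$ is normal in $\hG$, because $L_0$ is normal in $L$ and preserved by $\Gamma$. By \ref{H1}, $L/L_0$ is nilpotent, and $\Lambda/L_0$ is a cocompact lattice in it. This proves the assertions in Theorem \ref{thm:A}\ref{A:c}.

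For $s\in\GG\bdd$, put $\iota(s):=(s,a_s)\in\Gamma$. The uniqueness in Lemma \ref{lem:extend} gives
\begin{equation}\label{eq:iota}
\iota(st)=\iota(s)\iota(t),\qquad q\iota(s)=s,\qquad\iota(\pi(x))=\jmath(x)
\end{equation}
for $s,t\in\GG\bdd$ and for $x\in\Lambda$ in a fixed ball.

Now fix $R$. By uniformity, there is a constant $C_R$ such that, for almost every $i$, each $s$ in the image of $G_i(R)$ has exactly one preimage $(s,a)\in\Gamma$ with $\|da\|\leq C_R$. So $\iota$ defines an actual map $G_i(R)\to\Gamma$, on whose domain \eqref{eq:iota} holds. It is a partial homomorphism, and it identifies two elements exactly when they lie in the same coset of $H_i$. It is continuous because $\iota(s\pi(x))=\iota(s)\jmath(x)$ for $x\in L_0$ near $e$.

\subsection{Smooth convergence}
Use Lemma \ref{lem:limit} to identify $\fl=\Lie(\hG)$ with the vector space $\fg$. The brackets then converge to that of $\fg$. Write $\exp_i$, $\log_i$ and $*_i$ for the operations of $\hG$. By \ref{H3}, $\ker\jmath$ meets a fixed ball trivially. So $\exp_i$ is an embedding on a fixed ball, and $*_i\to*$ in $C^\infty$ there.

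Put $\hG\bdd:=\jmath(L\nul)\,\iota(\GG\bdd)$. This is a group, because each $A_s$ is bounded. If $\jmath(x)=\iota(s)$ with $x$ null, then $x\in\Lambda\nul$ and $s=\pi(x)$ is null. Conversely, $\iota(\GG\nul)\subset\jmath(L\nul)$, since $N=\GG\nul$. Hence $\jmath(x)\iota(s)\mapsto\st(s)$ defines a surjective homomorphism
\[ \st:\hG\bdd\to G,\qquad\ker\st=\jmath(L\nul). \]
Since $\jmath^{-1}(\Gamma)=\Lambda$, we also have
\begin{equation}\label{eq:noextra}
\Gamma\cap\hG\bdd=\iota(\GG\bdd).
\end{equation}

Lemmas \ref{lem:dense} and \ref{lem:limit} show that $\exp_iv\in\hG\bdd$ and $\st(\exp_iv)=\exp(\lim v)$ for small $v$. Taking powers, this holds for all bounded $v$. There are two consequences for $\hat g\in\hG\bdd$.
\begin{itemize}
\item If $\st\hat g$ is close to $e$, then $\lim\log_i\hat g=\log\st\hat g$.
\item $\Ad(\hat g)$ is bounded, and $\lim\Ad(\hat g)=\Ad(\st\hat g)$.
\end{itemize}
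We call $\hat g$ a \emph{lift} of $g=\st\hat g$. The pair determines charts $v\mapsto g\exp v$ of $G$ and $z\mapsto\hat g\exp_iz$ of $\hG$. We glue these charts using the center of mass of \cite{GKR}.

\begin{Lem}\label{lem:glue}
For each fixed compact $K\subset G$ containing $e$, there are smooth maps $\Phi$ from a fixed neighborhood of $K$ to $\hG$, with $\Phi(e)=e$, having the following property. For every $g$ in that neighborhood and every lift $\hat g$, the maps $\Phi$ read in the above charts converge to the identity in $C^\infty$ near $0$.
\end{Lem}

\begin{proof}
Fix $\rho>0$ much smaller than the radii of the fixed balls above. Cover a compact neighborhood of $K$ by finitely many sets $g_a\exp(B_\rho)$. Choose lifts $\hat g_a$ and a subordinate partition of unity $\chi_a$. We can arrange that $g_0=e$, $\hat g_0=e$, and $\chi_0=1$ near $e$. Put $y_a(x):=\hat g_a\exp_i\log(g_a^{-1}x)$, and consider the equation
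\begin{equation}\label{eq:center}
\sum_a\chi_a(x)\log_i\big(y^{-1}y_a(x)\big)=0.
\end{equation}
Here the unknown $y$ must satisfy $y^{-1}y_a(x)\in\exp_i(B_\rho)$ whenever $\chi_a(x)\neq0$.

Write $x=g\exp v$ and $y=\hat g\exp_iz$. For the relevant indices $a$, we have $y_a(x)=\hat g\exp_iz_a(v)$, where
\[ z_a(v)=\log_i(\hat g^{-1}\hat g_a)*_i\log(g_a^{-1}g\exp v)\longrightarrow v\quad\text{in }C^\infty. \]
So \eqref{eq:center} converges in $C^\infty$ to the equation $(-z)*v=0$, whose only solution $z=v$ is non-degenerate. By the implicit function theorem, \eqref{eq:center} has a unique solution $y=\Phi(x)$. It depends smoothly on $x$, and it converges to the identity in these charts. Finitely many charts suffice to define $\Phi$ near $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix $m\in\mathbb N$ and put $K_m:=\{g\in G\mid d(gp,p)\leq m\}$. Construct $\iota$ on $G_i(m+1)$, and $\Phi$ near $K_{2m+3}$.

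By Lemma \ref{lem:glue}, $\Phi$ is a local diffeomorphism and $\st\Phi(x)=\lim x$. If $\Phi(x)=\Phi(x')$, then $\lim x=\lim x'$. So $x$ and $x'$ lie in a chart where $\Phi$ is injective, and $x=x'$. Thus $\Phi$ is an open embedding of a fixed neighborhood of $K_{2m+2}$. Its image contains every $\hat g\in\hG\bdd$ with $\st\hat g\in K_{2m+2}$, and then $\lim\Phi^{-1}(\hat g)=\st\hat g$.

In the charts given by lifts $\hat g$, $\hat h$ and $\hat g\hat h$, the multiplication of $\hG$ is
\[ (z,z')\mapsto(\Ad(\hat h)^{-1}z)*_iz'. \]
This converges in $C^\infty$ to the corresponding expression for $G$. Using also $\st\iota(s)=\lim\phi_i(s)$, \eqref{eq:noextra} and uniformity, we obtain the following for almost every $i$.
\begin{itemize}
\item The multiplication pulled back by $\Phi$ is defined on $K_m\times K_m$, and is $1/m$-close in $C^m$ to that of $G$.
\item $\Phi^{-1}\iota$ is defined on $G_i(m+1)$, and is $1/m$-close to $\phi_i$ there.
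\item $\Gamma\cap\Phi(K_m)\subset\iota(G_i(m+1))$.
\end{itemize}
Here $C^m$-distance is measured using a fixed Riemannian metric and a fixed embedding of $G$ in Euclidean space.

Call $i$ \emph{$m$-good} if there exist data $(\hG,\Gamma,q,\iota,\Phi)$ for this index with these three properties and the algebraic properties established above. This notion does not involve $\omega$. The set of $m$-good indices belongs to every non-principal ultrafilter, so it is cofinite. Choose $m_i\to\infty$ such that every large $i$ is $m_i$-good, and put $R_i:=m_i+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The group $G$ is a Lie group by \cite{CN}, and $H_i$ is eventually trivial by \cite[Theorem 0.8]{PR}. Apply Theorem \ref{thm:B}.
\end{proof}

\section{Which Lie algebras occur}\label{sec:converse}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Theorem \ref{thm:A} and Malcev's theorem show that \eqref{C:1} implies \eqref{C:2}.

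Conversely, let $X_i=L_i$ be the simply connected group of $(\fg,\mu_i)$. Give it the left-invariant metric determined by a fixed inner product on $\fg$, and let $p_i=e$. The curvatures are uniformly bounded. By Section \ref{sec:tame}, $\exp$ is a uniformly bi-Lipschitz embedding on a fixed ball. So \eqref{eq:nc} holds after a fixed rescaling.

The quotient of $L_i$ by the connected subgroup with Lie algebra $\fa_i$ is simply connected, nilpotent and rational. For a rational basis $e_1,\dots,e_r$ of its Lie algebra, the elements $\exp(e_j/M)$ generate a lattice \cite[Chapter II]{Ra}. These lattices become dense as $M\to\infty$. Let $G_i\leq L_i$ be the preimage of one of them, chosen so that $G_i$ is $1/i$-dense in the unit ball. Then $\Lie(G_i)=\fa_i$. After passing to a subsequence, \eqref{eq:egh} holds \cite[Proposition 3.6]{FY}.

The adjoint representations are uniformly bounded on balls of fixed radius. Hence, on each such ball, left translation by $\exp v$ has displacement $O(|v|)$. For small $v\in\fg$, choose $g_i\in G_i$ with $\log g_i\to v$, and put $f(v):=\st(g_i)$. This is a well-defined continuous local homomorphism, and $d(f(v)p,p)\asymp|v|$. Its image contains every element of $G$ that moves $p$ sufficiently little. So $f$ is a local isomorphism, and $\Lie(G)\cong\fg$.
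\end{proof}

The proof of Theorem \ref{thm:D} uses two classical facts.
\begin{itemize}
\item Perles's configuration (see \cite{Zi}) consists of nine pairwise non-proportional vectors $z_1,\dots,z_9$ spanning $\R^3$, such that no nine rational vectors have the same linearly dependent subsets.
\item Semisimple subalgebras are stable (Page--Richardson \cite{PRi}). That is, if Lie brackets $\mu_i$ converge to $\mu$ and $\mathfrak s$ is a semisimple subalgebra for $\mu$, then after conjugating the $\mu_i$ by linear maps tending to the identity, $\mu_i(x,\cdot)=\mu(x,\cdot)$ for all $x\in\mathfrak s$ and all large $i$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:D}]
List the vector $z_a$ exactly $a$ times, for $a=1,\dots,9$. This gives a family $(\bar z_b)_{b\in I}$ with $|I|=45$. Let $\fn$ be the Lie algebra spanned by $Z=\R^3$ and vectors $x_b,y_b$, $b\in I$, whose only non-zero basic brackets are $[x_b,y_b]=\bar z_b$.

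We use two finite families of $\fn$-modules.
\begin{itemize}
\item For each of the $90$ coordinate functionals $\chi$ on $\fn/Z$, take the $2$-dimensional module $\xi\mapsto\chi(\xi)E_{12}$.
\item For each subspace $F\subset Z$ spanned by one or two of the $z_a$, put $I_F:=\{b\mid\bar z_b\in F\}$ and take
\[ M_F:=\R\mathbf 1\oplus\operatorname{span}\{\bar y_b\mid b\notin I_F\}\oplus Z/F. \]
The non-zero actions are $y_b\mathbf 1=\bar y_b$ and $x_b\bar y_b=\bar z_b+F$ for $b\notin I_F$, and $z\mathbf 1=z+F$ for $z\in Z$.
\end{itemize}
The map $\fn\to M_F/\R\mathbf 1$, $\xi\mapsto\xi\mathbf 1$, is onto. Its kernel $\fb_F$ is spanned by $F$, all the $x_b$, and the $y_b$ with $b\in I_F$. Note that $[\fb_F,\fb_F]=F$.

Enumerate these modules as $M_j$. Choose pairwise non-isomorphic irreducible $\mathfrak{sl}_2(\R)$-modules $W_j$ of dimension at least $4$. Regard $E:=\bigoplus_jW_j\otimes M_j$ as an abelian Lie algebra, and put
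\[ \fg:=(\mathfrak{sl}_2(\R)\times\fn)\ltimes E,\qquad\fh:=\mathfrak{sl}_2(\R)\ltimes E. \]

Suppose that the conclusion fails. By Theorem \ref{thm:C}, there are brackets $\mu_i$ converging to that of $\fg$, with ideals $\fa_i$ of dimension at most $\dim\fh$ whose quotients are nilpotent and rational. By stability, we may assume that $\mathfrak{sl}_2(\R)$ acts on $(\fg,\mu_i)$ as it does on $\fg$.

The ideal $\fa_i$ contains $\mathfrak{sl}_2(\R)$, hence $\fh$, so $\fa_i=\fh$. The centralizer of $\mathfrak{sl}_2(\R)$ is the vector space $\fn$. It is a subalgebra $\fn_i$ isomorphic to the quotient, so it is nilpotent and rational. By Schur's lemma, $\fn_i$ acts on each $M_j$, and these representations converge to the original ones. From now on $i$ is large.

\smallskip
\emph{Step 1: $Z_i:=[\fn_i,\fn_i]$ converges to $Z$ and is central.} Nilpotent subalgebras of $\mathfrak{gl}_2(\R)$ are abelian. So the upper right entries of the $2$-dimensional representations are $90$ independent characters of $\fn_i$. Their common kernel is $3$-dimensional and contains $Z_i$. Since $\dim Z_i\geq3$ by semicontinuity, it equals $Z_i$, and $Z_i\to Z$.

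Let $\eta_i$ be the norm of the bracket $\fn_i\times Z_i\to Z_i$. For each basis vector $\xi$ of $\fn$, choose three indices $b$ such that the $\bar z_b$ form a basis of $Z$ and $\xi$ commutes with $x_b,y_b$ in $\fn$. In $\fn_i$, the brackets $[\xi,x_b]$ and $[\xi,y_b]$ lie in $Z_i$ and tend to $0$. The Jacobi identity gives $|[\xi,[x_b,y_b]]|=o(\eta_i)$. Hence $\eta_i=o(\eta_i)$, and so $\eta_i=0$.

\smallskip
\emph{Step 2: the configuration persists.} For $\zeta\in Z_i^*$, let $P_i(\zeta)$ be the Pfaffian of the form $\zeta([\cdot,\cdot])$ on $\fn_i/Z_i\cong\R^{90}$. This is a polynomial of degree $45$, converging to $\pm\prod_a\zeta(z_a)^a$.

The stabilizer $\fb_{F,i}\subset\fn_i$ of the line $\R\mathbf 1\subset M_F$ is a subalgebra. It converges to $\fb_F$, because it is the kernel of a convergent sequence of maps with surjective limit. Put $F_i:=\fb_{F,i}\cap Z_i$. By semicontinuity, $\dim F_i\leq\dim F$. Since $F_i$ contains $[\fb_{F,i},\fb_{F,i}]$, equality holds, and $F_i\to F$.

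The image of $\fb_{F,i}$ in $\fn_i/Z_i$ has dimension $45+|I_F|$, and it is isotropic for every $\zeta$ annihilating $F_i$. The corresponding form has corank at least $2|I_F|$, so $P_i$ vanishes to order at least $|I_F|$ at each such $\zeta$.

For $F=\R z_a$, write $F_i=\R z_{a,i}$ with $z_{a,i}\to z_a$. Then $\zeta(z_{a,i})^a$ divides $P_i$. Comparing degrees,
\[ P_i(\zeta)=\lambda_i\prod_a\zeta(z_{a,i})^a,\qquad\lambda_i\neq0. \]
Now let $F$ be a plane, and let $\zeta\neq0$ annihilate $F_i$. The factors with $z_a\notin F$ do not vanish at $\zeta$. To reach order $|I_F|$, all the others must vanish. Thus $z_{a,i}\in F_i$ whenever $z_a\in F$. Since independence is an open condition, the vectors $z_{a,i}$ have the same dependent subsets as the $z_a$.

\smallskip
\emph{Step 3: contradiction.} In a rational basis of $\fn_i$ adapted to $Z_i$, the polynomial $P_i$ is a multiple of a rational one. Its linear factors have distinct multiplicities, so each is Galois invariant up to scale. Hence each $z_{a,i}$ is proportional to a rational vector. This contradicts the choice of the configuration.
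\end{proof}

\section{Proofs of the applications}\label{sec:app-proofs}

We identify $\Lie(\hG_i)$ with $\fg$ by $d_e\Phi_i$. Smooth convergence implies the convergence of the brackets, the exponential maps and the adjoint representations.

\begin{proof}[Proof of Corollary \ref{cor:equal}]
If the dimensions agree, then $\Gamma_i=\hG_i$ by \ref{A:c}. By \ref{A:b}, $q_i$ is eventually injective on $\Phi_i(K)$ for each compact $K$. So the maps $q_i\Phi_i$, restricted to a slow enough exhaustion of $G$, give the smooth convergence.

Perfectness is an open condition on brackets, and a perfect Lie algebra has no non-zero nilpotent quotient. So if $\fg$ is perfect, then $\Lie(\Gamma_i)=\Lie(\hG_i)$ for large $i$, and this algebra is perfect.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rigid}]
Since $H^2(\fg,\fg)=0$, the rigidity theorem of Nijenhuis--Richardson \cite{NR} gives Lie algebra isomorphisms $S_i:\Lie(\hG_i)\to\fg$ tending to the identity. Then $S_i(\Lie(\Gamma_i))$ is the required ideal, and $\exp\circ S_i\circ\log_i\circ\,\iota_i$ is the required partial homomorphism.

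Let $G$ be connected and semisimple. Then $\Gamma_i=\hG_i$, and $S_i^{-1}$ integrates to a covering $\sigma_i:\widetilde G\to\hG_i^\circ$. The maps $\Phi_i^{-1}\sigma_i$ converge pointwise to the projection $\widetilde G\to G$. If $z$ lies in the kernel of this projection, then $\sigma_i(z)$ is central and equals $\exp_iw_i$ with $w_i\to0$. So $\ad w_i=0$, and $w_i=0$. The kernel is finitely generated, so $\sigma_i$ descends to $G$ for large $i$.

Thus $q_i\sigma_i:G\to G_i^\circ$ is a covering, and its kernel is central. By \ref{A:b}, each non-trivial central element eventually lies outside this kernel. If the center is finite, the kernel is eventually trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:arith}]
Pass to a subsequence along which $\Lie(\Gamma_i)$ converges in a Grassmannian to a subspace $\fh$. By \ref{A:c} and Malcev's theorem, $\fh$ is an ideal and $\fg/\fh$ is a limit of rational nilpotent Lie algebras.

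Given $g\in G$, choose a bounded sequence $g_i$ with $\phi_i(g_i)\to g$, and put $\gamma_i:=\iota_i(g_i)$. Then $\Ad(\gamma_i)\to\Ad(g)$, so $\Ad(g)$ preserves $\fh$. Conjugation by $\gamma_i$ preserves the lattice in \ref{A:c}, and also its preimage in the universal cover of $\hG_i^\circ/\Gamma_i^\circ$. By Malcev's theorem, $\Ad(\gamma_i)$ preserves a lattice in the vector space $\Lie(\hG_i)/\Lie(\Gamma_i)$. Its characteristic polynomial there is integral, and so is the limit of these polynomials.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:collapse}]
The group $G$ is a Lie group by \cite{CN}, so Theorem \ref{thm:B} gives $\dim G_i\leq\dim G+\dim H_i$. Let $d_i$ be the dimension of a principal orbit of the compact group $H_i$. The quotients $X_i/H_i$ are $\mathrm{RCD}(-(n-1),n)$ spaces by \cite{GKMS}. They have essential dimension $n-d_i$, and they converge to $X$. The essential dimension is lower semi-continuous \cite{Ki}, so $d_i\leq n-m$ for large $i$. Finally, $H_i$ acts effectively and isometrically on a principal orbit, so $\dim H_i\leq d_i(d_i+1)/2$.
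\end{proof}

\end{document}
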